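\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}
  \item {\it Proof.} }{\hfill$\lozenge$\end{list}}
\DeclareMathOperator{\mim}{mim}

\title{Graphs of bounded mim-width have\\ a single-exponential $\chi$-binding function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every graph of mim-width at most~$w$ and clique number at most~$\omega$ has chromatic number at most $2^{(2\omega)^{16w^3}}$.
For fixed~$w$, the exponent is a polynomial in~$\omega$.
It follows that graphs of bounded sim-width are $\chi$-bounded, with an explicit bound.
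This answers a question of Abrishami et al.\ [SIAM J.\ Discrete Math.\ '25].
The qualitative answer appears to be the subject of a recent note that we have not seen, so our main contribution is the single-exponential bound.

We further deduce that \textsc{Minimum Coloring} can be solved in polynomial time on graphs of bounded clique number, given a branch decomposition of bounded sim-width.
Whether mim-width admits a polynomial $\chi$-binding function remains open.
\end{abstract}

\section{Introduction}

A class of graphs is \emph{$\chi$-bounded} if there is a function~$f$ such that $\chi(H)\le f(\omega(H))$ for every induced subgraph~$H$ of a graph in the class~\cite{Gyarfas87}.
Such an~$f$ is a \emph{$\chi$-binding function}.
Its existence says nothing about its size: for some classes, every $\chi$-binding function grows faster than any prescribed function~\cite{BDW24}.
It is therefore natural to ask, for each width parameter, both whether it gives a $\chi$-binding function and how large that function is.

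Dvo\v{r}\'ak and Kr\'al'~\cite{DK12} proved that classes of bounded rank-width are $\chi$-bounded.
Bonamy and Pilipczuk~\cite{BP20} made the bound polynomial, and Bourneuf and Thomass\'e~\cite{BT25} extended this to twin-width.
These proofs rely on cuts or contractions in which the vertices have few types.

The \emph{mim-width} of Vatshelle~\cite{Vatshelle12} only bounds the induced matchings in the bipartite graph of each cut, so a cut can have arbitrarily many types.
Interval, permutation and circular-arc graphs have bounded mim-width~\cite{BV13}, and Bonnet and Chang~\cite{BC26} recently added the graphs of twin-width at most~$2$ to this list.
The \emph{sim-width} of Kang, Kwon, Str{\o}mme, and Telle~\cite{KKST17} is more general still.
It is bounded from above both by mim-width and by induced matching treewidth~\cite{BKR23}.
Abrishami et al.~\cite{ABCMMRW25} showed that bounded induced matching treewidth implies $\chi$-boundedness, and asked whether bounded sim-width does too~\cite[Problem~5.5]{ABCMMRW25}.

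Nikabadi and Rz\k{a}\.zewski~\cite{NR26} cite a \emph{Note on the $\chi$-boundedness of graphs of bounded sim-width}, whose authors include Bria\'nski and Walczak.
We have not had access to this note and do not know what bound it gives.
Its title suggests that it answers the question, and we claim no priority for the qualitative statement.
We are not aware of any earlier single-exponential bound for mim-width.

\paragraph{Our contributions.}
Our main result is such a bound.

\begin{theorem}\label{thm:main}
Let $w,\omega\ge1$ be integers.
Every graph~$G$ of mim-width at most~$w$ and clique number at most~$\omega$ satisfies
\[
\chi(G)\le 2^{(2\omega)^{16w^3}}.
\]
\end{theorem}

We start from the way Bonnet and Chang use their cuts~\cite[Lemma~4.2]{BC26}.
Across a cut covered by few chain graphs, any union of neighborhoods is contained in the union of a few of them.
They sort the outside vertices according to whether their neighborhoods have large independence number.
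The light vertices together see only a small set, and many heavy vertices would create a forbidden biclique.
A related division into light and heavy vertices appears in~\cite{ABCMMRW25}.

We apply this scheme to the chromatic number, and at distance two.
Let~$B$ be a set of common neighbors of a clique.
A vertex is \emph{light} if its neighbors in~$B$ dominate a set of small chromatic number, and \emph{heavy} otherwise.
On the light vertices, the width of every relevant cut drops by one, so induction applies.
Among the heavy vertices we repeat the construction.
After polynomially many rounds, we find a large induced matching across one cut.

Two further ingredients come from earlier work.
Our use of shortest paths and distance layers goes back to Gy\'arf\'as~\cite{Gyarfas87}, and Lemma~\ref{lem:reach} adapts the layering argument of~\cite{ABCMMRW25}.
Our \emph{towers} are modeled on the cables of Chudnovsky, Scott, and Seymour~\cite{CSS17,CSS21}.
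Cables are built by a recursion that nests one construction inside another for each clique size.
We replace this recursion by an induction of depth~$w$ and one extremal choice of a clique per round.
This is what keeps the bound single-exponential.

Once the clique number is bounded, sim-width bounds mim-width~\cite{KKST17}.
This gives the following consequence.

\begin{corollary}\label{cor:sim}
Every class of bounded sim-width is $\chi$-bounded.
More precisely, a graph of sim-width at most~$s$ and clique number at most~$\omega$ satisfies the bound of Theorem~\ref{thm:main} with $w=3^{s+2\omega}$.
\end{corollary}

\textsc{Minimum Coloring} is NP-complete on graphs given with a branch decomposition of mim-width at most~$8$~\cite{BC26}.
Large cliques are necessary for this hardness.

\begin{corollary}\label{cor:alg}
Fix~$s$ and~$\omega$.
\textsc{Minimum Coloring} can be solved in polynomial time on graphs of clique number at most~$\omega$ given with a branch decomposition of sim-width at most~$s$.
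\end{corollary}

Table~\ref{tab:bounds} compares the bounds.
We do not obtain a polynomial bound for mim-width, and we know of no superpolynomial lower bound for it.

\begin{table}[!htb]
\centering
\small
\begin{tabular}{ll}
\toprule
Bounded parameter & Upper bound on $\chi$ \\
\midrule
Rank-width & $\omega^{O(1)}$~\cite{BP20} \\
Twin-width & $\omega^{O(1)}$~\cite{BT25} \\
Mim-width & $2^{\omega^{O(1)}}$ (Theorem~\ref{thm:main}) \\
Sim-width & triple-exponential in $\omega$ (Corollary~\ref{cor:sim}) \\
\bottomrule
\end{tabular}
\caption{$\chi$-binding functions. The hidden constants depend on the parameter.}
\label{tab:bounds}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the definitions.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and treat sim-width and the remaining consequences in Section~\ref{sec:sim}.

\section{Preliminaries}\label{sec:prelim}

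Graphs are finite and simple, logarithms are in base~$2$, and $[n]=\{1,\ldots,n\}$.
Let~$G$ be a graph and $S\subseteq V(G)$.
We write $\overline S=V(G)\setminus S$ and $\chi(S)=\chi(G[S])$, with $\chi(\emptyset)=0$.
We often use that $\chi(S\cup S')\le\chi(S)+\chi(S')$.
The set $N(S)$ consists of all vertices with a neighbor in~$S$; it may meet~$S$.
For a vertex~$v$, let $N(v)=N(\{v\})$ and $N[v]=N(v)\cup\{v\}$.
A vertex is \emph{complete} to~$S$ if it is adjacent to every vertex of~$S$.

For $L\subseteq V(G)$ and a nonempty clique~$K$ of~$G$, the \emph{reach} of~$K$ in~$L$ is
\[
R_L(K)=\{v\in L: v\text{ has a neighbor in $L$ that is complete to }K\}.
\]
The clique~$K$ need not be contained in~$L$.

\subsection{Mim-width and sim-width}

For disjoint $A,B\subseteq V(G)$, an \emph{induced matching between~$A$ and~$B$} of size~$t$ consists of vertices $a_1,\ldots,a_t\in A$ and $b_1,\ldots,b_t\in B$ such that $a_i$ is adjacent to~$b_j$ exactly when $i=j$.
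Edges inside~$A$ and inside~$B$ are ignored.
Let $\mim(A,B)$ be the largest such~$t$.

A \emph{branch decomposition} of~$G$ is a tree of maximum degree at most~$3$ whose leaves are the vertices of~$G$.
Each edge of the tree defines a cut $(A,\overline A)$ of~$G$.
The \emph{mim-width} of the decomposition is the maximum of $\mim(A,\overline A)$ over these cuts.
Its \emph{sim-width} is defined in the same way, but counts only the matchings in which both $\{a_1,\ldots,a_t\}$ and $\{b_1,\ldots,b_t\}$ are independent.
The mim-width and the sim-width of~$G$ are the respective minima over all branch decompositions.
Neither increases when we pass to an induced subgraph.

\subsection{Clusters}

We root a branch decomposition by subdividing one edge, and suppress all other nodes of degree~$2$.
Every internal node then has two children.
A \emph{cluster} is the set of leaves below a node.
Thus $V(G)$ is a cluster, and every cluster with at least two vertices is the disjoint union of two smaller clusters.
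A \emph{side} is a cluster or the complement of a cluster.
If the decomposition has mim-width at most~$w$, then $\mim(Z,\overline Z)\le w$ for every side~$Z$.

The \emph{boundary} of a side~$Z$ is $\partial Z=Z\cap N(\overline Z)$, and its \emph{interior} is $Z^\circ=Z\setminus\partial Z$.
All neighbors of a vertex of~$Z^\circ$ lie in~$Z$.

\section{Graphs of bounded mim-width have chromatic number \texorpdfstring{$2^{\omega^{O(1)}}$}{exp(poly)}}\label{sec:main}

In this section, $w\ge1$ and $\omega\ge2$ are integers, and~$G$ is a graph with at least two vertices and clique number at most~$\omega$.
We fix a rooted branch decomposition of~$G$ of mim-width at most~$w$, and set
\[
\kappa=\max_{v\in V(G)}\chi(N[v]).
\]
We will show that $\chi(G)/\kappa$ is at most exponential in a polynomial of~$\omega$.
Theorem~\ref{thm:main} then follows by induction on~$\omega$.

\subsection{Boundaries}

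The first lemma plays the role of the nested neighborhoods in a chain graph.

\begin{lemma}\label{lem:dom}
Let~$Z$ be a side and let $Y\subseteq\overline Z$.
There is $Y'\subseteq Y$ with $|Y'|\le w$ and $N(Y')\cap Z=N(Y)\cap Z$.
In particular, $\chi(\partial Z)\le w\kappa$.
\end{lemma}

\begin{proof}
Take $Y'\subseteq Y$ inclusion-minimal with $N(Y')\cap Z=N(Y)\cap Z$.
Every vertex of~$Y'$ has a neighbor in~$Z$ that has no other neighbor in~$Y'$.
These pairs form an induced matching between~$Z$ and~$\overline Z$, so $|Y'|\le w$.
For $Y=\overline Z$, this covers~$\partial Z$ by at most~$w$ neighborhoods.
\end{proof}

Next we show that a cluster can be made to avoid a given vertex at a small cost.

\begin{lemma}\label{lem:avoid}
Let~$X$ be a cluster, let $L\subseteq X$ with $\chi(L)>4w\kappa+1$, and let $r\in V(G)$.
There is a cluster $X'\subseteq X$ with $r\notin X'$ and $\chi(L\cap X')\ge\chi(L)-4w\kappa$.
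\end{lemma}

\begin{proof}
We may assume that $r\in X$.
Let $X=Z_0\supsetneq Z_1\supsetneq\cdots\supsetneq Z_d=\{r\}$ be the clusters on the path from~$X$ to the leaf~$r$.
The \emph{blocks} $D_j=Z_{j-1}\setminus Z_j$ for $j\in[d]$ and $D_{d+1}=\{r\}$ are clusters that partition~$X$.
Let $c=\max_j\chi(L\cap D_j)$.
For $S\subseteq L$, let
\[
\mu(S)=\max_{j\in[d]}\mim(S\cap Z_j,\ S\setminus Z_j).
\]
We prove that $\chi(S)\le c+4\kappa\mu(S)$ by induction on~$\mu(S)$.
If $\mu(S)=0$, then no edge of $G[S]$ joins two different blocks, and $\chi(S)\le c$.

Let $\mu(S)\ge1$.
Since~$\mu$ does not increase on subsets, we may assume that $G[S]$ is connected.
Let $P=p_1\ldots p_t$ be a shortest path in $G[S]$ from the first block that meets~$S$ to the last one.
Let $S'=S\setminus\bigcup_i N[p_i]$.
If $|i-i'|\ge4$, then $S\cap N[p_i]$ and $S\cap N[p_{i'}]$ are disjoint and have no edge between them.
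Hence $\chi(S\setminus S')\le4\kappa$.

Suppose that~$S'$ meets both~$Z_j$ and its complement.
Then~$Z_j$ contains exactly one end of~$P$, and so exactly one end of some edge of~$P$.
This edge extends every induced matching between $S'\cap Z_j$ and $S'\setminus Z_j$.
Therefore $\mu(S')\le\mu(S)-1$, and the induction is complete.

Since $\mu(L)\le w$, we have $c\ge\chi(L)-4w\kappa>1$.
A block attaining~$c$ is thus different from~$\{r\}$, and we take it as~$X'$.
\end{proof}

\subsection{Narrow sets}

Let $\sigma\ge0$ be an integer and $c\ge1$ a real number.
A set $L\subseteq V(G)$ is \emph{$(\sigma,c)$-narrow} if $\mim(L\cap X,L\setminus X)\le\sigma$ for every cluster~$X$ with
\[
\chi(L\cap X)>c\qquad\text{and}\qquad\chi(L\setminus X)>c.
\]
Every set is $(w,c)$-narrow, and every subset of a $(\sigma,c)$-narrow set is $(\sigma,c)$-narrow.

\begin{lemma}\label{lem:zero}
If~$L$ is $(0,c)$-narrow, then $\chi(L)\le3c$.
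\end{lemma}

\begin{proof}
Suppose that $\chi(L)>3c$.
We may assume that $G[L]$ is connected.
Let~$X$ be an inclusion-minimal cluster with $\chi(L\cap X)>c$.
As $c\ge1$, it is the union of two smaller clusters, so $\chi(L\cap X)\le2c$ and $\chi(L\setminus X)>c$.
By connectivity, there is an edge between $L\cap X$ and $L\setminus X$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reach}
Every nonempty set $L\subseteq V(G)$ contains a vertex~$r$ such that
\[
\chi(L)\le 3w2^w\bigl(\kappa+\chi(R_L(\{r\}))\bigr).
\]
\end{lemma}

\begin{proof}
Let $\tau=\kappa+\max_{r\in L}\chi(R_L(\{r\}))$.
Every ball of radius~$2$ in $G[L]$ has chromatic number at most~$\tau$.
We show by induction on~$\sigma$ that every $(\sigma,w\tau)$-narrow set $S\subseteq L$ satisfies $\chi(S)\le3\cdot2^\sigma w\tau$.
The case $\sigma=0$ is Lemma~\ref{lem:zero}, and the case $\sigma=w$ is the statement.

Let $\sigma\ge1$.
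We may assume that $G[S]$ is nonempty and connected.
Fix a vertex of~$S$, and let~$S_i$ be the set of vertices at distance~$i$ from it in $G[S]$.
Edges only join equal or consecutive layers, so $\chi(S)\le2\chi(S_i)$ for some~$i$.
If $i\le2$, then $\chi(S)\le2\tau$.
Otherwise, let $U=S_0\cup\cdots\cup S_{i-2}$.
The graph $G[U]$ is connected, and there is no edge between~$U$ and~$S_i$.

Let~$Z$ be a side disjoint from~$U$, and let~$Y'$ be given by Lemma~\ref{lem:dom} for $Y=S\setminus Z$.
Every $v\in S_i\cap Z$ has a neighbor $v'\in S_{i-1}$, which has a neighbor in $U\subseteq Y$.
If $v'\notin Z$, then $v\in N(Y')$, and if $v'\in Z$, then $v'\in N(Y')$.
Thus $S_i\cap Z$ is covered by at most~$w$ balls of radius~$2$ in $G[L]$, and $\chi(S_i\cap Z)\le w\tau$.

Now let~$X$ be a cluster with $\chi(S_i\cap X)>w\tau$ and $\chi(S_i\setminus X)>w\tau$.
By the previous paragraph, $U$ meets both~$X$ and~$\overline X$.
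Hence some edge of $G[U]$ has exactly one end in~$X$, and it extends every induced matching between $S_i\cap X$ and $S_i\setminus X$.
As~$S$ is $(\sigma,w\tau)$-narrow, $S_i$ is $(\sigma-1,w\tau)$-narrow.
The bound follows by induction.
\end{proof}

\subsection{Light vertices}

The next lemma says that the width drops on a set of light vertices.

\begin{lemma}\label{lem:light}
Let $\sigma\in[w]$ and $\theta\ge c\ge w\kappa$, and let~$L$ be $(\sigma,c)$-narrow.
Let $r\in L$, $B\subseteq L\cap N(r)$, and $S\subseteq(L\cap N(B))\setminus N[r]$.
Suppose that
\[
\chi\bigl(S\cap N(B\cap N(y))\bigr)\le\theta\qquad\text{for every }y\in S.
\]
Then~$S$ is $(\sigma-1,(w+1)\theta)$-narrow.
\end{lemma}

\begin{proof}
Suppose not.
Then there is a side~$Z$ such that $\chi(S\cap Z)$ and $\chi(S\setminus Z)$ both exceed $(w+1)\theta$, and there is an induced matching $x_1y_1,\ldots,x_\sigma y_\sigma$ with $x_i\in S\cap Z$ and $y_i\in S\setminus Z$.
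By exchanging~$Z$ and~$\overline Z$, we may assume that $r\notin Z$.

The set~$\partial Z$ and the~$\sigma$ sets $S\cap N(B\cap N(y_i))$ together have chromatic number at most $w\kappa+\sigma\theta\le(w+1)\theta$.
Hence some $v\in S\cap Z$ belongs to none of them.
Let $b\in B$ be a neighbor of~$v$.
Then $b\in Z$, because $v\in Z^\circ$, and~$b$ is adjacent to no~$y_i$.
Moreover, $r$ is adjacent to~$b$ and to no~$x_i$.
Adding the edge~$br$ gives an induced matching of size $\sigma+1$ between $L\cap Z$ and $L\setminus Z$.
Both of these sets have chromatic number larger than~$c$, which contradicts the assumption on~$L$.
\end{proof}

\subsection{Towers}

We now describe the structure formed by the heavy vertices, and show that it cannot occur.
Let
\[
p=(2\omega)^w,\qquad q=2(w+1)p,\qquad M=\omega(q\omega)^w.
\]
For $L\subseteq V(G)$, put $L_0=L$ and $X_0=V(G)$.
A \emph{tower} in~$L$ is a sequence $(K_i,B_i,X_i,L_i)_{i\in[M]}$ with the following properties for every $i\in[M]$.
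\begin{enumerate}[(T1)]
\item $X_i$ is a cluster contained in~$X_{i-1}$, and $K_i$ is a nonempty clique contained in $L\setminus X_i$.
\item $B_i\cup L_i\subseteq L_{i-1}$ and $\emptyset\ne L_i\subseteq X_i^\circ$.
\item Every vertex of~$B_i$ is complete to~$K_i$, and every vertex of~$L_i$ has a neighbor in~$B_i$.
\item For every $y\in L_i$ and every family~$\mathcal Q$ of at most~$q^2$ cliques of size $|K_i|+1$ contained in~$L$, some vertex of $B_i\cap N(y)$ is complete to no member of~$\mathcal Q$.
\end{enumerate}
By (T2), whenever $t<j$ we have $B_j\subseteq L_t\subseteq X_t^\circ$.
Hence
\begin{equation}\label{eq:inside}
\text{no vertex of $B_j$ has a neighbor outside $X_t$ when $t<j$.}
\end{equation}

\begin{lemma}\label{lem:select}
Consider a tower.
Let $k\ge2$, $t\in[M]$, and $I\subseteq[t]$ with $|I|\ge(k\omega)^w$.
Suppose that $u_i\in B_i\cap X_t$ for every $i\in I$.
Then there is $J\subseteq I$ with $|J|=k$ such that~$u_i$ is complete to~$K_j$ for all $i<j$ in~$J$.
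\end{lemma}

\begin{proof}
Call $A\subseteq I$ a \emph{staircase} if for every $j\in A$ there is $y_j\in K_j$ that is adjacent to no~$u_i$ with $i\in A$ and $i<j$.
In a staircase, $y_j$ is adjacent to~$u_j$ by (T3), and to no~$u_i$ with $i>j$ by~\eqref{eq:inside}.
All~$u_j$ lie in~$X_t$, and all~$y_j$ lie outside~$X_t$ by (T1).
The edges $u_jy_j$ therefore form an induced matching between~$X_t$ and~$\overline{X_t}$.
So every staircase has size at most~$w$.

Suppose that~$J$ does not exist.
We show by induction on $d\ge0$ that every $I'\subseteq I$ with $|I'|\ge(k\omega)^d$ contains a staircase of size $d+1$.
For $d=w$ this is a contradiction.
For $d=0$, any single index will do.

Let $d\ge1$ and $n=(k\omega)^{d-1}$.
Let~$H$ be the graph on~$I'$ in which $i<j$ are adjacent when~$u_i$ is not complete to~$K_j$.
If every index had fewer than~$\omega n$ smaller neighbors, greedy coloring would use at most~$\omega n$ colors on~$H$.
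Some color class would then contain a set~$J$ as required.
Hence some~$j$ has at least~$\omega n$ smaller neighbors~$i$.
Since $|K_j|\le\omega$, one vertex $y_j\in K_j$ is nonadjacent to~$u_i$ for at least~$n$ of them.
By induction, these indices contain a staircase of size~$d$, and we add~$j$ to it.
\end{proof}

\begin{lemma}\label{lem:notower}
There is no tower in any set $L\subseteq V(G)$.
\end{lemma}

\begin{proof}
Suppose that there is one.
Choose $v\in L_M$, and for every $i\in[M]$ choose a neighbor $b_i\in B_i$ of~$v$.
As $v\in X_M^\circ$, all~$b_i$ belong to~$X_M$.

At least $M/\omega=(q\omega)^w$ of the cliques~$K_i$ have the same size~$h$.
Apply Lemma~\ref{lem:select} to their indices, with $k=q$, $t=M$, and $u_i=b_i$.
We obtain a set
\[
J=\{i_1<j_1<i_2<j_2<\cdots<i_n<j_n\},\qquad n=q/2=(w+1)p,
\]
such that~$b_i$ is complete to~$K_j$ for all $i<j$ in~$J$.
Let
\[
\mathcal Q=\{K_j\cup\{b_i\}: i,j\in J,\ i<j\}.
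\]
This is a family of at most~$q^2$ cliques of size $h+1$ contained in~$L$.

For $\ell\in[n]$, we have $b_{j_\ell}\in B_{j_\ell}\subseteq L_{i_\ell}$.
By (T4), there is a neighbor $z_\ell\in B_{i_\ell}$ of~$b_{j_\ell}$ that is complete to no member of~$\mathcal Q$.
Let $\ell<\ell'$, and consider the clique $K_{i_{\ell'}}\cup\{b_{j_\ell}\}\in\mathcal Q$.
The vertex~$z_\ell$ is adjacent to~$b_{j_\ell}$, while~$z_{\ell'}$ is complete to~$K_{i_{\ell'}}$.
Therefore
\begin{align}
&z_\ell\text{ is not complete to }K_{i_{\ell'}},\label{eq:first}\\
&z_{\ell'}\text{ is not adjacent to }b_{j_\ell}.\label{eq:second}
\end{align}

Divide $[n]$ into $w+1$ intervals $F_1<\cdots<F_{w+1}$, each of size~$p$.
For $g\in[w+1]$, let $t_g=\max\{i_\ell:\ell\in F_g\}$.
Suppose that $z_\ell\in X_{t_g}$ for every $\ell\in F_g$.
Then we may apply Lemma~\ref{lem:select} with $k=2$, $t=t_g$, $I=\{i_\ell:\ell\in F_g\}$, and $u_{i_\ell}=z_\ell$.
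Its conclusion contradicts~\eqref{eq:first}.
Hence there is $\ell(g)\in F_g$ with $z_{\ell(g)}\notin X_{t_g}$.

Put $x_g=b_{j_{\ell(g)}}$ and $y_g=z_{\ell(g)}$.
These two vertices are adjacent, $x_g\in X_M$, and $y_g\notin X_M$.
Let $g<g'$.
By~\eqref{eq:second}, $y_{g'}$ is not adjacent to~$x_g$.
Since $t_g<j_{\ell(g')}$ and $y_g\notin X_{t_g}$, it follows from~\eqref{eq:inside} that~$y_g$ is not adjacent to~$x_{g'}$.
Thus the edges $x_gy_g$ form an induced matching of size $w+1$ between~$X_M$ and~$\overline{X_M}$, a contradiction.
\end{proof}

\subsection{Constructing a tower}

Let $\Lambda_0=3$, and for $\sigma\in[w]$ let
\[
\Delta_\sigma=4(w+1)q^2\Lambda_{\sigma-1}
\qquad\text{and}\qquad
\Lambda_\sigma=\Delta_\sigma^{\,M\omega+1}.
\]

\begin{lemma}\label{lem:narrow}
Let $0\le\sigma\le w$ and $c\ge w\kappa$.
Every $(\sigma,c)$-narrow set~$L$ satisfies $\chi(L)\le\Lambda_\sigma c$.
\end{lemma}

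\begin{proof}
We use induction on~$\sigma$, for all values of~$c$ at once.
The case $\sigma=0$ is Lemma~\ref{lem:zero}.
Let $\sigma\ge1$ and write $\Delta=\Delta_\sigma$.
Since $\Delta\ge24q^2$ and $q\ge4(2\omega)^w$, we have
\begin{equation}\label{eq:delta}
\Delta\ge24w2^w\qquad\text{and}\qquad\Delta\ge10\omega.
\end{equation}
The following claim adds one level to a partial tower.

\begin{claim}\label{claim:step}
Let $i\in[M]$, let~$X_{i-1}$ be a cluster, and let $L_{i-1}\subseteq L\cap X_{i-1}$ with $\chi(L_{i-1})\ge\Delta^{\omega+1}c$.
Then there is $(K_i,B_i,X_i,L_i)$ satisfying {\rm(T1)--(T4)} with $\chi(L_i)\ge\chi(L_{i-1})/\Delta^\omega$.
\end{claim}

\begin{clproof}
Write $L'=L_{i-1}$.
Among all nonempty cliques $K\subseteq L$, choose~$K_i$ to maximize
\[
\Delta^{|K|}\,\chi(R_{L'}(K)),
\]
and let $a=\chi(R_{L'}(K_i))$.
Note that the maximum is taken over the cliques of~$L$, and not only over those of~$L'$.
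By maximality,
\begin{equation}\label{eq:gap}
\chi(R_{L'}(Q))\le a/\Delta\qquad\text{for every clique $Q\subseteq L$ of size $|K_i|+1$.}
\end{equation}
By~\eqref{eq:delta}, we have $\kappa\le c\le\chi(L')/(6w2^w)$.
So Lemma~\ref{lem:reach} gives $r\in L'$ with
\[
\chi(R_{L'}(\{r\}))\ge\frac{\chi(L')}{6w2^w}\ge\frac{4\chi(L')}{\Delta}.
\]
Comparing~$K_i$ with~$\{r\}$ and using $|K_i|\le\omega$, we obtain
\begin{equation}\label{eq:a}
a\ge4\chi(L')/\Delta^\omega\ge4\Delta c.
\end{equation}

Starting from the set $R_{L'}(K_i)$ and the cluster~$X_{i-1}$, apply Lemma~\ref{lem:avoid} once for each vertex of~$K_i$.
Let~$X_i$ be the last cluster, and let $W=R_{L'}(K_i)\cap X_i^\circ$.
These applications and the removal of~$\partial X_i$ reduce the chromatic number by at most $4w\kappa\omega+w\kappa\le5\omega c\le a/2$.
At each stage it therefore remains at least $a/2>4w\kappa+1$, as Lemma~\ref{lem:avoid} requires.
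Thus (T1) holds, and $\chi(W)\ge a/2$.

Let~$B_i$ be the set of vertices of~$L'$ that are complete to~$K_i$.
Every vertex of~$W$ has a neighbor in~$B_i$.
Let $\theta=q^2a/\Delta$, so that $\theta\ge c$ by~\eqref{eq:a}.
Call $y\in W$ \emph{light} if
\[
\chi\bigl(L'\cap N(B_i\cap N(y))\bigr)\le\theta,
\]
and \emph{heavy} otherwise.
Let~$S$ be the set of light vertices, and let $L_i=W\setminus S$.

Fix $r'\in K_i$.
Since $r'\notin X_i$ and $S\subseteq X_i^\circ$, the set~$S$ is disjoint from $N[r']$.
By Lemma~\ref{lem:light} applied to~$r'$, $B_i$ and~$S$, the set~$S$ is $(\sigma-1,(w+1)\theta)$-narrow.
The induction hypothesis gives
\[
\chi(S)\le\Lambda_{\sigma-1}(w+1)\theta=a/4.
\]
Hence $\chi(L_i)\ge a/4\ge\chi(L')/\Delta^\omega$, and (T2) and (T3) hold.

Finally, let $y\in L_i$ and let~$\mathcal Q$ be as in (T4).
Suppose that every vertex of $B_i\cap N(y)$ is complete to some member of~$\mathcal Q$.
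Then
\[
L'\cap N(B_i\cap N(y))\subseteq\bigcup_{Q\in\mathcal Q}R_{L'}(Q).
\]
By~\eqref{eq:gap}, the right-hand side has chromatic number at most $q^2a/\Delta=\theta$.
This contradicts that~$y$ is heavy, and proves (T4).
\end{clproof}

Suppose that $\chi(L)>\Lambda_\sigma c=\Delta^{M\omega+1}c$.
We apply Claim~\ref{claim:step} for $i=1,\ldots,M$, starting from $L_0=L$ and $X_0=V(G)$.
This is possible because, before step~$i$,
\[
\chi(L_{i-1})\ge\Delta^{(M-i+1)\omega+1}c\ge\Delta^{\omega+1}c.
\]
The result is a tower in~$L$, which contradicts Lemma~\ref{lem:notower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first estimate~$\Lambda_w$ for $\omega\ge2$.
Let $E=(2\omega)^{5w^2}$.
Since $2(w+1)\le4^w\le(2\omega)^w$, we have $q\le(2\omega)^{2w}$.
Hence
\[
M\omega+1\le(2\omega)^{2w^2+w+2}\le E
\qquad\text{and}\qquad
4(w+1)q^2\le(2\omega)^{6w}\le2^E.
\]
It follows that $\log\Lambda_\sigma\le E(E+\log\Lambda_{\sigma-1})$.
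As $\log\Lambda_0\le E$, induction gives $\log\Lambda_\sigma\le E^{2\sigma+1}$.
In particular,
\[
\log\Lambda_w\le E^{3w}=(2\omega)^{15w^3}.
\]

Fix~$w$.
We prove by induction on~$\omega$ that $\log\chi(G)\le2\omega(2\omega)^{15w^3}$ for every nonempty graph~$G$ as in the theorem.
This implies the stated bound.
It is clear if $\omega=1$ or if~$G$ has one vertex.
Otherwise, every neighborhood in~$G$ induces a graph of mim-width at most~$w$ and clique number at most $\omega-1$.
By induction,
\[
\log\kappa\le1+2(\omega-1)(2\omega)^{15w^3}.
\]
The set $V(G)$ is $(w,w\kappa)$-narrow, so Lemma~\ref{lem:narrow} gives $\chi(G)\le\Lambda_ww\kappa$.
Since $1+\log w\le(2\omega)^{15w^3}$, we conclude that
\[
\log\chi(G)\le\log\Lambda_w+\log w+\log\kappa\le2\omega(2\omega)^{15w^3}.\qedhere
\]
\end{proof}

\section{Graphs of bounded sim-width are \texorpdfstring{$\chi$}{chi}-bounded}\label{sec:sim}

The next lemma is a variant of~\cite[Proposition~4.2]{KKST17}.
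We include the short proof.

\begin{lemma}\label{lem:simtomim}
Let~$G$ have clique number at most~$\omega$.
Every branch decomposition of~$G$ of sim-width at most~$s$ has mim-width at most $3^{s+2\omega}$.
\end{lemma}

\begin{proof}
Let $a_1b_1,\ldots,a_tb_t$ be an induced matching between the two sides of a cut of the decomposition.
Color a pair $\{i,j\}$ red if $a_ia_j$ is an edge, blue if $b_ib_j$ is an edge and $a_ia_j$ is not, and green otherwise.
There is no red or blue clique of size $\omega+1$, and no green clique of size $s+1$.
The multinomial bound on Ramsey numbers gives
\[
t<\frac{(s+2\omega)!}{s!\,\omega!\,\omega!}\le3^{s+2\omega}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sim}]
Combine Lemma~\ref{lem:simtomim} with Theorem~\ref{thm:main}.
The bound holds for all induced subgraphs as well, since their sim-width is also at most~$s$.
\end{proof}

\subsection{Coloring problems}

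\begin{proof}[Proof of Corollary~\ref{cor:alg}]
By Lemma~\ref{lem:simtomim}, the given decomposition has bounded mim-width.
By Corollary~\ref{cor:sim}, the chromatic number is at most a constant~$k_0$ depending only on~$s$ and~$\omega$.
For fixed~$k$ and~$w$, \textsc{$k$-Coloring} can be solved in polynomial time when a branch decomposition of mim-width at most~$w$ is given~\cite{BDJ23}.
We run this algorithm for $k=1,\ldots,k_0$.
\end{proof}

Theorem~\ref{thm:main} also applies to distance colorings.
The \emph{$r$-th power}~$G^r$ of~$G$ joins two distinct vertices when their distance in~$G$ is at most~$r$.

\begin{corollary}
If~$G$ has mim-width at most $w\ge1$, then for every $r\ge1$,
\[
\chi(G^r)\le2^{(2\omega(G^r))^{128w^3}}.
\]
\end{corollary}

\begin{proof}
Jaffke, Kwon, Str{\o}mme, and Telle~\cite{JKST19} proved that the mim-width of~$G^r$ is at most twice that of~$G$, for every~$r$.
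We apply Theorem~\ref{thm:main} with~$2w$ in place of~$w$.
\end{proof}

\paragraph*{AI disclosure.}
The proofs and the text of this paper were produced by an AI model.

\end{document}
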